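\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rn}[1]{[\![\,#1\,]\!]}

\begin{document}
\title{Rearrangements without Trees: Short Proofs\\
of the Subspace and Shift Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Kamont and M\"uller on length
preserving rearrangements of the Haar system. The first says that a
rearrangement operator bounded on one $L^{p_0}$, $p_0\ne2$, is an
isomorphism on a complemented copy of $L^p$, for every $1<p<\infty$.

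The second says that certain shift operators are isomorphisms of $L^p_E$
for every UMD space $E$. Our proof covers all shifts that satisfy
Semenov's condition.

In both proofs a pointwise bound by an average replaces the construction
of a tree.
\end{abstract}

\tableofcontents

\section{Introduction}
We consider bijections $\tau$ of the dyadic intervals with
$|\tau(I)|=|I|$, and the operators
$$Th_I=h_{\tau(I)}$$
that they induce on the Haar system. Kamont and M\"uller \cite{KM} asked
whether $T\otimes\Id_E$ is an isomorphism of $L^p_E$, for all UMD spaces
$E$ and $1<p<\infty$, as soon as $T$ is an isomorphism of one scalar
space $L^{p_0}$ with $p_0\neq2$. They proved two main results in this
direction. Their \emph{subspace theorem} gives the conclusion on a large
complemented subspace, assuming only that $T$ is bounded on $L^{p_0}$.
Their \emph{shift theorem} gives it on the whole space for a class of
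rearrangements that translate each dyadic level as a whole.

The difficult part of both proofs in \cite{KM} is the construction of
nested families of sets, or trees, to which Stein's martingale inequality
is then applied. We avoid this construction. By the contraction principle,
all that is needed is a pointwise majorant for the indicator functions of
the rearranged intervals. We find it among averages of $1_I$. For the
subspace theorem the average comes from a weak limit. For the shift
theorem it is taken along a random walk on the circle. Apart from
elementary functional analysis, the only tools are the standard facts on
UMD spaces listed in Section~\ref{prel}.

The arguments are related to earlier work as follows.
\begin{enumerate}
\item The use of the contraction principle together with Stein's
inequality is taken from \cite{KM}, where it is traced to Johnson, Maurey,
Schechtman and Tzafriri \cite{JMST} and to Figiel \cite{F}.

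\item The weak limits in Section~\ref{sub} are those of \cite{KM} and
\cite[Chapter 9]{JMST}. Regarding them as a positive operator is in the
spirit of Kalton \cite{Ka}. In \cite{KM} they are the input for a
modified form of the tree selection lemma \cite[Lemma 9.8]{JMST}. Here
that lemma is replaced by the inequalities of Cauchy--Schwarz and Jensen.

\item The proof of the shift theorem in \cite{KM} analyses the structure
of the shift, invokes Figiel's theorem \cite{F} on the maps
$I\mapsto I+m|I|$, splits the intervals into $6\cdot512$ families, and
builds a tree for each by induction. None of these steps occurs here.
There are other proofs of Figiel's estimate and its variants, by the
one-third trick \cite{L}, random dyadic cubes \cite{H} and adjacent dyadic
systems \cite{T}. They concern displacements of bounded size relative to
$|I|$, whereas in the shift theorem this ratio may be unbounded.

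\item Lemma~\ref{rota} is an explicit case of Rota's dilation \cite{R}.
Combining that dilation with Stein's inequality is a known device; see
\cite{St}, and \cite[Corollary 21]{HLN} for UMD spaces. Our contribution
is the choice of a random walk adapted to the given shift.

\item Geiss and M\"uller \cite{GM} showed that a bounded rearrangement
operator need not have a bounded extension to UMD valued functions. So
one cannot dispense with the subspace in the subspace theorem.
\end{enumerate}

Section~\ref{prel} fixes the notation and lists the tools.
Section~\ref{sub} proves the subspace theorem, including its vector valued
form. Section~\ref{shift} proves the shift theorem for every shift that
satisfies Semenov's condition. This answers the above question for shifts,
a case left open in \cite{KM}. We do not address the question for general
$\tau$, the existence of supporting trees, or the independent colouring
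game of \cite[Section 5]{KM}. All comparisons refer to the arXiv version
\cite{KM}. We have not consulted the journal version \cite{KM2} and make
no claim of priority over it.

\section{Preliminaries}\label{prel}
\paragraph{Dyadic intervals.}
Let $\cD_j$, $j\ge0$, consist of the half-open dyadic intervals of length
$2^{-j}$ in $[0,1)$. Put $\cD=\bigcup_j\cD_j$ and $\cF_j=\sigma(\cD_j)$.
We write $Q(I)$ for the collection of dyadic subintervals of $I$, and
$\cH^*$ for the union of a collection $\cH$. The Haar function $h_I$ is
normalized by $|h_I|=1_I$. A \emph{rearrangement} is a bijection
$\tau:\cD\to\cD$ with $|\tau(I)|=|I|$. Its operator is given by
$Th_I=h_{\tau(I)}$ and $T1=1$. It is unitary on $L^2$, so its transpose is
$T^{-1}$, the operator of $\tau^{-1}$.

\paragraph{UMD spaces.}
Let $1<p<\infty$ and let $E$ be a UMD space. The symbols $\lesssim$ and
$\sim$ hide constants that depend only on $p$ and $E$. The Haar system is
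unconditional: for real $c_I$ and finitely supported $(u_I)_{I\in\cD}$ in
$E$,
\begin{equation}\label{unc}
\Big\|\sum c_Iu_Ih_I\Big\|_{L^p_E}\lesssim
\sup_I|c_I|\;\Big\|\sum u_Ih_I\Big\|_{L^p_E}.
\end{equation}
Moreover $E$ is reflexive, $E^*$ is UMD, and $L^p_E$ is the dual of
$L^{p'}_{E^*}$. These facts, and the two inequalities in the next
paragraph, can be found in \cite[Chapters 1, 3 and 4]{HNVW}.

\paragraph{The inequalities of Kahane and Stein.}
Fix a finitely supported family $(u_I)$ in $E$ and independent random signs
$(r_I)$. For bounded real functions $\varphi_I$ on a probability space put
$$\rn{\varphi_I}=\Big(\bE_r\Big\|\sum_I r_Iu_I\varphi_I
\Big\|_{L^p_E}^p\Big)^{1/p}.$$
Kahane's contraction principle, applied at each point, gives
\begin{equation}\label{contr}
\rn{\varphi_I}\le c\,\rn{\psi_I}\qquad\text{if }
|\varphi_I|\le c|\psi_I|\text{ for all }I.
\end{equation}
Stein's inequality, in the vector valued form due to Bourgain \cite{B},
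states that
\begin{equation}\label{stein}
\rn{\bE(\varphi_I\mid\cG_I)}\lesssim\rn{\varphi_I}
\end{equation}
if the $\sigma$-algebras $\cG_I$ are totally ordered by inclusion.

\paragraph{Blocks of Haar functions.}
Let $\cH_I$, $I\in\cD$, be pairwise disjoint collections, each contained
in a single dyadic level. Then
\begin{equation}\label{block}
\Big\|\sum_Iu_I\sum_{J\in\cH_I}h_J\Big\|_{L^p_E}\sim\rn{1_{\cH_I^*}}.
\end{equation}
Indeed, by \eqref{unc} we may multiply the block with index $I$ by $r_I$
and average. By \eqref{contr} we may then replace each block by its
absolute value. In particular, $\|\sum u_Ih_I\|_{L^p_E}\sim\rn{1_I}$.

\paragraph{Semenov's condition.}
We need only the easy half of Semenov's theorem \cite{Se}. If $T$ is
bounded on $L^q$ for some $1<q<2$, then
\begin{equation}\label{sem}
|\tau(Q(I))^*|\le\kappa|I|,\qquad I\in\cD,
\end{equation}
with $\kappa=\|T\|^{2q/(2-q)}$. To see this, take $J_1,\dots,J_n\in Q(I)$
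with pairwise disjoint images under $\tau$. Put $f=\sum h_{J_i}$ and
$s=\sum|J_i|$. H\"older's inequality and orthogonality give
$$s^{1/q}=\|Tf\|_q\le\|T\|\,|I|^{1/q-1/2}\|f\|_2
=\|T\|\,|I|^{1/q-1/2}s^{1/2}.$$
Hence $s\le\kappa|I|$. Now let the $\tau(J_i)$ exhaust the maximal
intervals of $\tau(Q(I))$.

\section{The Subspace Theorem}\label{sub}
The next statement comprises the subspace theorem of
\cite[Section 3]{KM} and its extension to UMD valued functions.

\begin{theorem}\label{A}
Let the rearrangement operator $T$ be bounded on $L^{p_0}$ for some
$1<p_0<\infty$, $p_0\ne2$. Then there are disjoint blocks
$\tilde h_I=\sum_{J\in\cH_I}h_J$, $I\in\cD$, with the following property.
For every $1<p<\infty$ and every UMD space $E$, the three norms
$$\Big\|\sum u_Ih_I\Big\|_{L^p_E},\qquad
\Big\|\sum u_I\tilde h_I\Big\|_{L^p_E},\qquad
\Big\|\sum u_IT\tilde h_I\Big\|_{L^p_E}$$
are equivalent on finitely supported families $(u_I)$ in $E$. The closed
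spans of $\{u\tilde h_I\}$ and of $\{uT\tilde h_I\}$, where $u\in E$ and
$I\in\cD$, are complemented in $L^p_E$.

In particular, the closed span $X_p$ of $\{\tilde h_I\}$ in $L^p$ is
isomorphic to $L^p$, the operator $T$ is an isomorphism on $X_p$, and
$X_p$ and $T(X_p)$ are complemented in $L^p$.
\end{theorem}

The last assertion is the scalar case of the preceding ones, because the
mean zero subspace of $L^p$ is isomorphic to $L^p$.

\begin{proof}
If $p_0>2$, then $T^{-1}$ is bounded on $L^{p_0'}$, and if the collections
$\cH_I$ work for $\tau^{-1}$, then the collections $\tau^{-1}(\cH_I)$ work
for $\tau$. So we may assume that $p_0<2$, and then \eqref{sem} holds.

\paragraph{Choosing the blocks.}
For $2^{-m}\le|I|$ let $A_m(I)=\tau(Q(I)\cap\cD_m)^*$. By a diagonal
argument there is an infinite set of levels $m$ along which, for every
$I$, the functions $1_{A_m(I)}$ converge weakly in $L^2$ to some $\nu_I$.
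Since $\tau$ permutes each level, we have
\begin{equation}\label{nu}
0\le\nu_I\le1,\qquad \nu_{[0,1)}=1,\qquad
\nu_I=\nu_{I'}+\nu_{I''},\qquad\int\nu_I=|I|,
\end{equation}
where $I'$ and $I''$ are the halves of $I$. The function $\nu_I$ vanishes
outside $\tau(Q(I))^*$. By \eqref{sem} and Cauchy--Schwarz, along the
chosen levels,
$$\lim_m\int_{A_m(I)}\nu_I=\int\nu_I^2\ge|I|/\kappa.$$
Put $\delta=1/(3\kappa)$. Choose pairwise distinct levels $m(I)$ such that
$\int_{A_{m(I)}(I)}\nu_I\ge2\delta|I|$, and define
$$\cH_I=\Big\{J\in Q(I)\cap\cD_{m(I)}:\
\int_{\tau(J)}\nu_I\ge\delta|J|\Big\}.$$
The intervals $\tau(J)$ with $J\in\cH_I$ contribute at most $|\cH_I^*|$ to
the integral of $\nu_I$ over $A_{m(I)}(I)$. The others contribute at most
$\delta|I|$. Hence
\begin{equation}\label{size}
\delta|I|\le|\cH_I^*|\le|I|.
\end{equation}

\paragraph{Upper estimates.}
By construction,
$$1_{\cH_I^*}\le1_I\qquad\text{and}\qquad
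1_{\tau(\cH_I)^*}\le\delta^{-1}\,\bE(\nu_I\mid\cF_{m(I)}).$$
So \eqref{contr}, \eqref{stein} and \eqref{block} give
$$\Big\|\sum u_I\tilde h_I\Big\|_{L^p_E}\lesssim\rn{1_I}
\qquad\text{and}\qquad
\Big\|\sum u_IT\tilde h_I\Big\|_{L^p_E}\lesssim\delta^{-1}\rn{\nu_I}.$$
We claim that $\rn{\nu_I}\le\rn{1_I}$. Fix the signs, and take $n$ with
$u_I=0$ for $|I|<2^{-n}$. Let $F_J$ be the value of $F=\sum r_Iu_I1_I$ on
$J\in\cD_n$. By \eqref{nu},
$$\sum_Ir_Iu_I\nu_I=\sum_{J\in\cD_n}\nu_JF_J,$$
and at almost every point this is a convex combination of the $F_J$.
Jensen's inequality proves the claim:
$$\int\Big\|\sum_{J\in\cD_n}\nu_JF_J\Big\|_E^p
\le\sum_{J\in\cD_n}\|F_J\|_E^p\int\nu_J=\|F\|_{L^p_E}^p.$$

\paragraph{Lower estimates and projections.}
Let $(g_I)$ be either $(\tilde h_I)$ or $(T\tilde h_I)$, and define $V$ by
$Vh_I=g_I$ and $V1=0$. We have shown that $V$ is bounded on $L^p_E$ for
all $1<p<\infty$ and all UMD spaces $E$. In particular it is bounded on
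$L^{p'}_{E^*}$, so its transpose $V^t$ is bounded on $L^p_E$. The $g_I$
are orthogonal and $\|g_I\|_2^2=|\cH_I^*|$. Therefore
$$V^tVh_I=\frac{|\cH_I^*|}{|I|}\,h_I.$$
By \eqref{size} and \eqref{unc}, the multiplier
$Dh_I=|I|\,|\cH_I^*|^{-1}h_I$, $D1=0$, is bounded on $L^p_E$. Thus $DV^t$
is a bounded left inverse of $V$ on the functions of mean zero. This
gives the lower estimate, and $VDV^t$ is a bounded projection onto the
closed span of $\{ug_I\}$.
\end{proof}

\section{Shift Operators}\label{shift}
Identify $[0,1)$ with the circle $\bT=\mathbb R/\mathbb Z$. Given integers
$M=(m_j)_{j\ge0}$, let $x_j\in[0,1)$ be $m_j2^{-j}$ reduced modulo $1$.
The \emph{shift} generated by $M$ is
$$\tau_M(I)=I+x_j,\qquad I\in\cD_j,$$
and $T_M$ denotes its operator. As in \cite{KM}, let $N_j(M)$ be the number
of intervals in $\cD_j$ that meet $\{x_l:l\ge j\}$.

\begin{theorem}\label{B}
Suppose that $K=\sup_jN_j(M)<\infty$. Then $T_M\otimes\Id_E$ is an
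isomorphism of $L^p_E$ for every UMD space $E$ and $1<p<\infty$. Its norm
and the norm of its inverse are at most $C(p,E)\,K4^K$.
\end{theorem}

The shift theorem of \cite[Section 4]{KM} assumes
$\limsup_jN_j(M)\le2$. Since $N_j(M)\le2^j$, it is a special case of
Theorem~\ref{B}.

\subsection{Averages along a random walk.}
Let $\xi_0,\xi_1,\dots$ be independent real random variables on a
probability space $\Omega$, with $\sum\|\xi_k\|_\infty<\infty$. Put
$S_j=\sum_{k\ge j}\xi_k$, and let primes denote independent copies. For a
bounded Borel function $f$ on $\bT$ define
$$R_jf(t)=\bE\,f(t-S_j+S_j').$$

\begin{lemma}\label{rota}
If $j(I)$ denotes the level of $I$, then
$\rn{R_{j(I)}1_I}\lesssim\rn{1_I}$.
\end{lemma}

\begin{proof}
We work on $\bT\times\Omega$, with first coordinate $t$. Put
$$Z_j=t-S_j\in\bT,\qquad\cG_j=\sigma(Z_j,\xi_0,\dots,\xi_{j-1}).$$
Since $Z_j=Z_{j+1}-\xi_j$, the $\cG_j$ increase. By translation invariance,
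$Z_j$ is independent of the whole sequence $(\xi_k)$. Hence $S_j$ is
independent of $\cG_j$. Writing $t=Z_j+S_j$, we obtain
$$\bE\big(f(t)\mid\cG_j\big)=\bE'f(Z_j+S_j')=\bE'f(t-S_j+S_j'),$$
where $\bE'$ integrates over the copy $S_j'$ only. Averaging this function
over $\Omega$ gives $R_jf(t)$. Averaging over $\Omega$ is a contraction on
$L^p_E$, so the lemma follows from \eqref{stein}.
\end{proof}

\subsection{Proof of Theorem~\ref{B}.}
Two points in the same interval of $\cD_j$ have distance less than
$2^{-j}$. The hypothesis therefore implies, for every $j$:
\begin{equation}\label{sep}
\text{at most $K$ of the points $x_l$, $l\ge j$, can have mutual distances
$\ge2^{-j}$ in $\bT$.}
\end{equation}
We use nothing else. Property \eqref{sep} passes to $(-x_l)$, which
generates the inverse shift, so it suffices to bound $T_M$. Fix $n$ and
coefficients $u_I$ that vanish for $|I|<2^{-n}$. We shall choose the random
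walk so that $R_j1_I$ is bounded below on $\tau_M(I)$ for $I\in\cD_j$,
$j\le n$.

\paragraph{Nearest neighbours.}
For $k\le n$ let $y_k$ be a point of $\{0,x_{k+1},\dots,x_n\}$ nearest to
$x_k$ in $\bT$. Let $b_k\in[-\frac12,\frac12]$ represent $x_k-y_k$, and put
$b_k=0$ for $k>n$. Passing repeatedly to the nearest neighbour, we get from
$x_j$ to $0$. Thus, for $j\le n$,
\begin{equation}\label{chain}
x_j=\sum_{k\ge j}\alpha_{jk}b_k\pmod1\qquad
\text{with }\alpha_{jk}\in\{0,1\}.
\end{equation}
For every $j\ge0$ put $B_j=\{k\ge j:|b_k|\ge2^{-j}\}$. If $k<l$ both lie in
$B_j$, then $\dist(x_k,x_l)\ge|b_k|\ge2^{-j}$. So $\#B_j\le K$ by
\eqref{sep}. Applying this to $B_{j+i}$, we see that at most $K+i$ indices
$k\ge j$ satisfy $|b_k|\ge2^{-j-i}$. Grouping the remaining $b_k$ by
dyadic size gives
\begin{equation}\label{tail}
\sum_{k\ge j,\ k\notin B_j}|b_k|\le\sum_{i\ge1}(K+i)2^{-j-i+1}
=(2K+4)2^{-j}.
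\end{equation}

\paragraph{The random walk.}
Let $\varepsilon_k,\eta_k$, $k\ge0$, be independent and uniformly
distributed on $\{0,1\}$. Put
$$\xi_k=\varepsilon_kb_k+w\,\eta_k2^{-k},\qquad w=4K+9.$$
Fix $j\le n$. Then $S_j-S_j'$ is the sum of the independent variables
$$U=\sum_{k\ge j}(\varepsilon_k-\varepsilon_k')b_k\qquad\text{and}\qquad
W=w\sum_{k\ge j}(\eta_k-\eta_k')2^{-k}.$$
With probability at least $4^{-K}$ we have
$\varepsilon_k-\varepsilon_k'=\alpha_{jk}$ for all $k\in B_j$. On this
event, \eqref{chain} and \eqref{tail} give
\begin{equation}\label{near}
\dist(U,x_j)\le2(2K+4)2^{-j}=(w-1)2^{-j}.
\end{equation}
The variable $W$ is the difference of two independent variables that are
uniform on $[0,2w2^{-j}]$. Its triangular density is at least $2^j/(4w)$ on
$[-w2^{-j},w2^{-j}]$.

\paragraph{The pointwise bound.}
Let $I\in\cD_j$ and $t\in I+x_j$, and fix a value of $U$ satisfying
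\eqref{near}. The set of real $s$ with $t-U-s\in I$ modulo $1$ contains an
interval of length $2^{-j}$ inside $[-w2^{-j},w2^{-j}]$. The variable $W$
falls into this interval with probability at least $1/(4w)$. Hence
$R_j1_I(t)\ge4^{-K}/(4w)$, that is,
$$1_{\tau_M(I)}\le4^{K+1}w\,R_j1_I.$$
By \eqref{block}, \eqref{contr} and Lemma~\ref{rota},
$$\Big\|\sum u_Ih_{\tau_M(I)}\Big\|_{L^p_E}
\lesssim4^{K+1}w\,\rn{R_{j(I)}1_I}
\lesssim4^{K+1}w\,\Big\|\sum u_Ih_I\Big\|_{L^p_E}.$$
The constant does not depend on $n$, and the proof is complete.\qed

\subsection{Consequences.}
As observed in \cite{KM}, the boundedness of $N_j(M)$ is Semenov's
condition for shifts. Theorem~\ref{B} therefore settles the extension
problem within this class.

\begin{corollary}
If $T_M$ is bounded on $L^{p_0}$ for some $1<p_0<\infty$, $p_0\ne2$, then
$T_M\otimes\Id_E$ is an isomorphism of $L^p_E$ for every UMD space $E$ and
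$1<p<\infty$.
\end{corollary}

\begin{proof}
Passing to the inverse shift if necessary, we may assume that $p_0<2$, so
that \eqref{sem} holds. Let $j\ge1$ and $I\in\cD_j$. Pick one point $x_l$,
$l\ge j$, from each of the $N_j(M)$ intervals that contain such a point.
At least half of these intervals have positions of the same parity in
$\cD_j$. The corresponding arcs $I+x_l$ are disjoint subsets of
$\tau_M(Q(I))^*$. Hence $N_j(M)\le2\kappa$, and Theorem~\ref{B} applies.
\end{proof}

The two remaining theorems on shifts in \cite{KM} also follow.

\paragraph{Decomposable sequences.}
Kamont and M\"uller state their shift theorem also for decomposable
sequences. For such a sequence there are a constant $c$, points $a_k$ and
levels $j_0<j_1<\cdots$ such that, for $j_{k-1}\le j<j_k$, every $x_l$ with
$l\ge j$ lies within $c2^{-j}$ of $0$ or of $a_k$. So $N_j(M)$ is bounded
and Theorem~\ref{B} applies.

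\paragraph{Arbitrary shifts on a sequence of levels.}
For arbitrary $M$, compactness provides $x\in\bT$ and levels
$j_1<j_2<\cdots$ with $\dist(x_{j_{k+1}},x)\le2^{-j_k}$. Replace $m_j$ by
$0$ at all other levels. For each $j$, all nonzero $x_l$ with $l\ge j$,
except at most one, now lie within $2^{-j}$ of $x$. The new sequence thus
has $N_j\le5$. By Theorem~\ref{B}, $T_M\otimes\Id_E$ is an isomorphism on
the closed span in $L^p_E$ of the functions $uh_I$ with $u\in E$ and
$I\in\bigcup_k\cD_{j_k}$.

\end{document}
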